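\documentclass[aps,prl,amssymb,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}

\begin{document}
\title{Exact solution of the real-time Schwarzian theory on all Virasoro orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real-time Schwarzian functional integral is defined by time slicing and evaluated rigorously on every Virasoro coadjoint orbit, for any positive coupling function. The partition functions and the joint distributions of bilocal fields are found, also where the action is unbounded below. On the parabolic orbits without classical solutions, the partition function does not vanish.
\end{abstract}
\maketitle

The low-energy dynamics of the SYK model and of two-dimensional dilaton gravity is governed by the Schwarzian theory \cite{MS,SW}. It belongs to a family of theories labelled by the coadjoint orbits of the Virasoro group (at nonzero central charge), whose other members describe conical defects \cite{MT} and de Sitter geometries \cite{Max}. In real time, a path has the weight $e^{iI}$ with
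\begin{equation}
\label{Act}
I=\int_0^1 u(t)\,T(t)\,dt\,,\qquad
T=T_0(\varphi)\,\dot\varphi^2+\frac12\,\mathcal S_\varphi\,,\qquad
\mathcal S_\varphi=\frac{\dddot\varphi}{\dot\varphi}-\frac32\Big(\frac{\ddot\varphi}{\dot\varphi}\Big)^2 .
\end{equation}
Here $\varphi$ is a diffeomorphism of the circle $\mathbb R/\mathbb Z$, the function $T_0$ selects the orbit, and the coupling $u$ is a positive periodic $C^1$ function. The Euclidean theory corresponds to $iu=2/\sigma^2=1/(\pi g^2)$.

For $T_0=\alpha^2$, Belokurov and Shavgulidze \cite{BSh} reduced the Euclidean integral to a Wiener integral and found the partition function, proportional to $g^{-3}e^{\pi/g^2}$, in the limit $\alpha\to\pi-0$. Bauerschmidt, Losev and Wildemann \cite{BLW} made the construction rigorous for $\alpha^2\le\pi^2$, and Losev \cite{Los} computed correlation functions. For $\alpha>\pi$ the Euclidean action is unbounded below and the integral diverges. For these orbits, and for those containing no constant $T_0$, the available answers rest on formal localization or analytic continuation \cite{SW,MT,AS,Max}.

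We define the integral over real paths and evaluate it on every orbit. The results are the exact formula (\ref{Exact}) for the time-sliced integral, its limit (\ref{Result}), and the formula (\ref{Result2}) for correlation functions.

An orbit is specified by the Hill equation $\ddot\psi+T\psi=0$, through the conjugacy class of its monodromy $M$ in the universal cover of $SL(2,\mathbb R)$ (see, e.g., \cite{BFP}). Let $\Delta=\mathrm{tr}\,M$. Let $\alpha$ be the rotation number, that is, $\pi$ times the mean number of zeros of a real solution per period. It depends continuously on the potential. If $|\Delta|\le2$, then $\Delta=2\cos\alpha$. If $|\Delta|\ge2$, then $\alpha=\pi n$ and $(-1)^n\Delta>0$. The complete list of orbits is
\begin{equation}
\label{Orbits}
\begin{array}{lll}
\mathcal E_\alpha: & \alpha>0,\ \ \alpha\notin\pi\mathbb Z & \text{(elliptic)},\\
\mathcal H_{n,\ell}: & \alpha=\pi n,\ \ |\Delta|=2\cosh\ell,\ \ \ell>0,\ \ n\ge0\quad & \text{(hyperbolic)},\\
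\mathcal P_n^\pm: & \alpha=\pi n,\ \ |\Delta|=2,\ \ M\ne(-1)^n & \text{(parabolic)},\\
\mathcal C_n: & \alpha=\pi n,\ \ M=(-1)^n,\ \ n\ge1 & \text{(exceptional)}.
\end{array}
\end{equation}
The orbit $\mathcal P_n^\pm$ is the one approached by $\mathcal E_\alpha$ as $\alpha\to\pi n\pm0$, and there is no $\mathcal P_0^-$. Only $\mathcal E_\alpha$, $\mathcal H_{0,\ell}$, $\mathcal P_0^+$ and $\mathcal C_n$ contain constants, namely $\alpha^2$, $-\ell^2$, $0$ and $\pi^2n^2$. The original Schwarzian theory lives on $\mathcal C_1$.

Choose nodes $t_1<\dots<t_N$ on the circle, with links of length $h_j=t_{j+1}-t_j$ and indices taken modulo $N$. The total length may be arbitrary until we pass to the limit. In place of Feynman's broken lines we use the paths with
$$
T=\sum_j m_j\,\delta(t-t_j)\,,\qquad m\in\mathbb R^N .
$$
For them, a ratio of two solutions is a $C^1$ piecewise M\"obius map, and the action is exactly $\sum_j u_jm_j$ with $u_j=u(t_j)$. Related discretizations appear in \cite{OT,VWW}. The Hill equation and its monodromy become
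\begin{equation}
\label{Hill}
\frac{\psi_{j+1}-\psi_j}{h_j}-\frac{\psi_j-\psi_{j-1}}{h_{j-1}}+m_j\psi_j=0\,,
\end{equation}
$$
M=U(h_N)L(m_N)\cdots U(h_1)L(m_1)
=\begin{pmatrix}\frac\Delta2+X_1&X_2+X_3\\ X_2-X_3&\frac\Delta2-X_1\end{pmatrix},\quad
U(h)=\begin{pmatrix}1&h\\0&1\end{pmatrix},\quad
L(m)=\begin{pmatrix}1&0\\-m&1\end{pmatrix}.
$$

Diffeomorphisms act on $T$ by affine maps, so we start from the flat measure $dm$ and condition it on the orbit. On the set of $m$ that satisfy the conditions (\ref{Orbits}) for an orbit $\mathcal O$ with trace $\Delta_{\mathcal O}$, put
\begin{equation}
\label{Measure}
d\nu_{\mathcal O}=\delta_{\mathcal O}\,dm\,,\qquad
\delta_{\mathcal C_n}=\pi\,\delta(X_1)\delta(X_2)\delta(X_3)\,,\qquad
\delta_{\mathcal O}=\delta(\Delta-\Delta_{\mathcal O})\ \ \text{otherwise}.
\end{equation}
These delta functions are invariant under conjugation of $M$. The time-sliced partition function is
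\begin{equation}
\label{ZN}
Z_N(\mathcal O;u)=\prod_j\gamma_j\int e^{i\sum_ju_jm_j}\,d\nu_{\mathcal O}\,,\qquad
\gamma_j=h_j\sqrt{\frac{iz_j}{2\pi}}\;e^{-i/(8z_j)}\,,\qquad
z_j=\frac{2\sqrt{u_ju_{j+1}}}{h_j}\,,
\end{equation}
with $\sqrt{\pm i}=e^{\pm i\pi/4}$. The Feynman factors $\gamma_j$ depend neither on the path nor on the orbit, and the exponential in them only fixes the zero of energy.

The oscillatory integral (\ref{ZN}) is understood as a distribution in $(u_1,\dots,u_N)$. Its value on a test function $\phi\in C_c^\infty(\mathbb R_+^N)$ is
$$
\nu_{\mathcal O}(\chi)=\int\chi\,d\nu_{\mathcal O}\,,\qquad
\chi(m)=\int\phi(u)\prod_j\gamma_j\;e^{i\sum_ju_jm_j}\,du\,,
$$
where $\chi$ is a Schwartz function. We shall find that this distribution is a continuous function of $u$.

Fix $R>0$ and $Q>1$, both arbitrary. We consider the orbits with $|\alpha+i\ell|<R$, where $\ell=0$ unless the orbit is hyperbolic. We assume that, on the support of $\phi$,
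\begin{equation}
\label{Mesh}
N/Q<z_j<QN\quad\text{for all links, except possibly one long link with}\quad 1/Q<z_j<Q\,.
\end{equation}
The long link will be needed only for correlation functions. Throughout, $N$ is large in terms of $R$ and $Q$, and $c,C$ denote positive constants independent of $N$.

We first check that $\nu_{\mathcal O}(\chi)$ is finite and find how it behaves when the orbit varies. The matrix $M^{-1}\partial M/\partial m_j$ is a nonzero nilpotent, whose kernel is the solution vanishing at $t_j$. The kernels at neighbouring nodes are different. If only two different kernels occur, some solution vanishes at every second node, and Sturm's separation theorem gives $\alpha\ge\pi(N/2-1)$. Three nilpotents with different kernels span $sl(2,\mathbb R)$. Hence $m\mapsto M$ is a submersion wherever $\alpha<\pi(N/2-1)$.

The set $\{m:|\alpha-\pi n|\le2\pi/3\}$ is a union of connected components of $\{(-1)^n\Delta\ge-1\}$, so it is closed and semialgebraic. On this set the invariant vector fields of the group lift to vector fields with rational coefficients. Their common denominator, the sum of the squared $3\times3$ minors of $M^{-1}dM$, has no zeros there. It is therefore bounded below by a multiple of a negative power of $1+|m|$ \cite{Hor}. Multiply $\chi$ by a smooth function of $(-1)^n\Delta$ equal to $1$ above $-1/3$ and to $0$ below $-2/3$, and map the resulting measure from this set to the group. Integration by parts shows that all invariant derivatives of the image are finite measures with finite moments of all orders. Thus the image has a smooth density $f(M)$ that decreases rapidly together with its derivatives.

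Write $X_1+iX_2=\varrho e^{i\theta}$, so that $\varrho^2=X_3^2+\Delta^2/4-1$. We take the Haar measure to be $\frac12\,d\Delta\,dX_3\,d\theta$, which equals $dX_1dX_2dX_3$ at $M=\pm1$. Let $\bar f$ be the average of $f$ over $\theta$. For a nonexceptional orbit with $|\alpha-\pi n|\le\pi/2$,
\begin{equation}
\label{Orbital}
\nu_{\mathcal O}(\chi)=\pi\int\bar f(\Delta_{\mathcal O},X_3)\,dX_3\,.
\end{equation}
The integral runs over the whole line in the hyperbolic case, and over one of the half-lines $\pm X_3>|\sin\alpha|$ otherwise. So it is finite, and continuous in $\ell$ and in $\alpha\notin\pi\mathbb Z$. The angular average of a smooth function is smooth in $\varrho^2$, and $\Delta-2(-1)^n=O((\alpha-\pi n)^2)$. To first order in $\alpha-\pi n$, only the endpoint of the half-line therefore matters, and
\begin{equation}
\label{Limits}
\nu_{\mathcal P_n^\pm}(\chi)=\lim_{\alpha\to\pi n\pm0}\nu_{\mathcal E_\alpha}(\chi)\,,\qquad
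\nu_{\mathcal C_n}(\chi)=\pi f\big((-1)^n\big)=\frac{\partial}{\partial\alpha}\,\nu_{\mathcal E_\alpha}(\chi)\Big|_{\alpha=\pi n-0}\,.
\end{equation}
The second relation is Harish-Chandra's limit formula \cite{Kn}. It is thus enough to treat the hyperbolic and the elliptic orbits.

We begin with the hyperbolic ones. For almost every $m$ with $|\Delta|>2$, the two real Floquet solutions do not vanish at any node. For either of them, substitute
$$
\psi_{j+1}/\psi_j=\epsilon_je^{y_j}\,,\qquad \epsilon_j=\pm1\,,\qquad
m_j=\frac{1-\epsilon_je^{y_j}}{h_j}+\frac{1-\epsilon_{j-1}e^{-y_{j-1}}}{h_{j-1}}\,.
$$
The solution has one zero on each link of the set $S=\{j:\epsilon_j=-1\}$, and no others. Hence the orbit is $\mathcal H_{n,\ell}$ with $n=|S|$ and $\ell=|\sum_jy_j|$. The Jacobian matrix is cyclic and bidiagonal, and
$$
\Big|\det\frac{\partial m}{\partial y}\Big|=\frac{2\sinh\ell}{\prod_jh_j}=\frac{|d\Delta/d\ell|}{\prod_jh_j}\,.
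$$
Consequently, for almost every $\ell$ and either choice of the sign,
\begin{equation}
\label{Flat}
d\nu_{\mathcal H_{n,\ell}}=\sum_{|S|=n}\delta\Big(\sum_jy_j\mp\ell\Big)\prod_j\frac{dy_j}{h_j}\,,\qquad
\sum_ju_jm_j=\sum_j\frac{u_j+u_{j+1}-\epsilon_j\,(u_je^{y_j}+u_{j+1}e^{-y_j})}{h_j}\,.
\end{equation}
For $n=0$ this is the flat measure for $\ln\psi$, the lattice version of the measures used in \cite{BSh,ACY}.

The even function $\ell\mapsto\nu_{\mathcal H_{n,|\ell|}}(|\chi|)$ is integrable on the line. Away from $\ell=0$ this follows from $\int|\chi|\,dm<\infty$. Near $\ell=0$ it follows from (\ref{Orbital}), applied to a Schwartz majorant of $|\chi|$. So the Fourier transform of $\nu_{\mathcal H_{n,|\ell|}}(\chi)$ can be computed by integrating over a large cube in $y$. The integrand factorizes, and the one-dimensional integrals converge, uniformly on the support of $\phi$, to Macdonald functions:
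$$
\int_{-\infty}^\infty e^{-i\epsilon_j(u_je^{y}+u_{j+1}e^{-y})/h_j+iky}\,dy=2\,(u_{j+1}/u_j)^{ik/2}\,K_{ik}(i\epsilon_jz_j)\,.
$$
The powers of $u_{j+1}/u_j$ cancel around the circle. The Fourier transform is therefore $\int\phi\,W_n(k)\,du$, where $W_n=\sum_{|S|=n}W_S$ and
\begin{equation}
\label{W}
W_S(k)=\prod_j\frac{2\gamma_j}{h_j}\,e^{i(u_j+u_{j+1})/h_j}K_{ik}(i\epsilon_jz_j)
=e^{i\Lambda_N}\prod_{j\in S}\big(ie^{2iz_j}\big)\prod_jA^{\epsilon_j}_{z_j}(k)\,,
\end{equation}
$$
A_z^\pm(k)=\sqrt{\frac{\pm2iz}{\pi}}\;e^{\pm iz}K_{ik}(\pm iz)\,,\qquad
\Lambda_N=\sum_j\Big[\frac{(\sqrt{u_{j+1}}-\sqrt{u_j})^2}{h_j}-\frac1{8z_j}\Big].
$$
For $S=\emptyset$ and Euclidean coupling, integrals of this type are the exponential volumes of crowns of Goncharov and Sun \cite{GS}; see also \cite{Ch}.

To invert the Fourier transform and continue the result in $\ell$, we need bounds on $A_z^\pm$ at complex $k=r+i\eta$, $r\ge0$. Put $y_0=\mathrm{arsinh}(r/z)$ and $Y=\sqrt{z^2+r^2}$. The first bound is
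\begin{equation}
\label{B1}
|A_z^\pm(k)|\le C\sqrt{z/Y}\,\exp\Big\{\mp\eta y_0+\frac{\eta^2}{2Y}\Big\}
\qquad\text{if}\quad z\ge1/Q\,,\quad|\eta|(1+y_0)\le Y/8\,.
\end{equation}
Since $A_z^-(k)=\overline{A_z^+(\bar k)}$, it suffices to prove it for $A^+_z$. In the integral $2K_{ik}(iz)=\int e^{-iz\cosh y+iky}dy$, take the contour $y=y_0+v-i\beta(v)$, where $\beta=v$ for $|v|\le1$ and $\beta=\mathrm{sgn}\,v$ otherwise. On this contour the integral converges for every complex $k$. The modulus of the integrand is $\exp\{-\eta y_0-\eta v-V(v)\}$, with
$$
V=z\sinh(y_0+v)\sin\beta-r\beta=Y\sinh v\,\sin\beta+r\,(\cosh v\,\sin\beta-\beta)\,.
$$
For $|v|\le1$ we have $\sinh v\sin v\ge0.9\,v^2$ and $|\cosh v\sin v-v|\le|v|^3/3$. Hence $V\ge Yv^2/2$, and this interval contributes at most $CY^{-1/2}e^{-\eta y_0+\eta^2/2Y}$. For $|v|\ge1$, the function $V$ increases with $|v|$ at the rate $z\cosh(y_0+v)\sin1$, which is at least $Y\sin1$ once $|v|\ge2y_0$. So $V-|\eta v|\ge Y/4$ for $1\le|v|\le2+2y_0$, and further out $V-|\eta v|$ grows at a rate of at least $Y/2$. These parts contribute at most $e^{-\eta y_0-Y/4}(4+4y_0+4/Y)$. As $y_0\le\ln(2QY)$, the bound (\ref{B1}) follows.

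The same contour with $y_0$ replaced by $0$ gives a rough bound for the long link:
\begin{equation}
\label{B2}
|K_{ik}(\pm iz)|\le C\exp\{r+C|\eta|\ln(2+|\eta|)\}\qquad\text{if}\quad 1/Q\le|z|\le Q\,,\quad|\arg z|\le1/2\,.
\end{equation}

The last bound holds for any fixed $B$:
\begin{equation}
\label{B3}
A_z^\pm(k)=e^{\pm ik^2/2z}\,\big(1+O(1/|z|)\big)\qquad\text{if}\quad|k|^2\le B|z|\,,\quad|z|\ge1\,,\quad|\arg z|\le\pi/4\,.
\end{equation}
To prove it, use the representation
$$
\sqrt{\frac{2\zeta}{\pi}}\,e^\zeta K_{ik}(\zeta)=\int_{-\infty}^\infty\frac{e^{iky}}{\cosh(y/2)}\,\frac{e^{-s^2/2}\,ds}{\sqrt{2\pi}}\,,\qquad \sinh\frac y2=\frac{s}{2\sqrt\zeta}\,.
$$
It follows by substitution for $\zeta>0$, and by continuation for $|\arg\zeta|<\pi$. At $\zeta=\pm iz$ we have $|y|\le C|s|/\sqrt{|z|}$, $y=s/\sqrt\zeta+O(|s|^3|z|^{-3/2})$, and $1/\cosh(y/2)=1+O(s^2/|z|)$. The first fraction thus differs from $e^{iks/\sqrt\zeta}$ by at most $Ce^{C|s|}/|z|$, and Gaussian integration gives (\ref{B3}).

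Now let $\Gamma$ be the contour
$$
k=r+\frac{i\kappa r}{\ln(e+r/N)}\,,\qquad 0\le r<\infty\,,
$$
where $0<\kappa<1/8$ is small in terms of $Q$. Put $\omega=r\min(r/N,1)$. For a short link, $1+y_0$ is comparable to $\ln(e+r/N)$. Hence (\ref{B1}) applies on $\Gamma$, the product $\eta y_0$ is comparable to $\omega$, and $\eta^2/Y\le\eta r/Y\le\eta y_0$. We get $|A^+_{z_j}|\le Ce^{-c\omega}$ and $|A^-_{z_j}|\le Ce^{C\omega}$.

The constant in front of the first of these bounds must be removed, because it would be raised to the power $N$. If $r^2/N$ exceeds a large constant, it is absorbed by halving $c$. For the remaining $r$, eq.~(\ref{B3}) gives $|A^+_{z_j}|\le e^{C/N-c\omega}$. The latter inequality thus holds on all of $\Gamma$. By (\ref{B2}), a long link contributes at most $C\exp\{Cr\ln(2+\min(r,N))\}$. Multiplying these bounds, we obtain
\begin{equation}
\label{Decay}
|W_S(k)|\le C\,e^{-c\,r\min(r,N)}\,,\qquad k\in\Gamma\,,\quad\pi|S|<R\,.
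\end{equation}
It follows that the functions
\begin{equation}
\label{Psi}
\Psi_n(w)=\frac1\pi\int_\Gamma\cosh\big(k(w-\pi n)\big)\,W_n(k)\,dk\,,\qquad \pi n<R\,,
\end{equation}
are holomorphic in the disc $|w|<R$ and continuous in $u$.

At $w=\pi n+i\ell$, the contour $\Gamma$ can be moved to the positive real axis. Indeed, for fixed $N$ and $r\to\infty$, eq.~(\ref{B1}) applies to all links between the two contours, with $y_0=\ln r+O(1)$. There the integrand is $O\big(r^{-N/2}e^{-\eta[(N-2n)\ln r-O(1)]}\big)$. Fourier inversion and continuity in $\ell$ now give
\begin{equation}
\label{Hyp}
Z_N(\mathcal H_{n,\ell})=\Psi_n(\pi n+i\ell)\,.
\end{equation}

An elliptic orbit has no real Floquet solution, and a different argument is needed. Write $M=GL(m_1)$, where $G$ depends only on $m'=(m_2,\dots,m_N)$. Then
$$
\Delta=\mathrm{tr}\,G-m_1G_{12}\,.
$$
The entry $G_{12}$ is the value, after one period, of the solution that leaves $t_1$ with $\psi=0$, $\dot\psi=1$. Let $\Omega_n$ be the set of $m'$ for which $G_{12}\ne0$ and this solution has $n$ zeros strictly inside the period. On $\Omega_n$ we have $(-1)^nG_{12}>0$. By Sturm's theorem every solution then has $n$ or $n+1$ zeros in each period, so $\pi n\le\alpha\le\pi(n+1)$.

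Let $R_n\in L^1(\mathbb R)$ be the density of the image of $\chi\,dm$, restricted to $m'\in\Omega_n$, under the map $m\mapsto\Delta$. Put $R_{-1}=0$. The inequalities for $\alpha$ show that, almost everywhere,
\begin{equation}
\label{Cells}
\nu_{\mathcal E_\alpha}(\chi)=R_n(2\cos\alpha)\quad\big(\pi n<\alpha<\pi(n+1)\big)\,,\qquad
\nu_{\mathcal H_{n,\ell}}(\chi)=(R_{n-1}+R_n)\big(2\cos(\pi n+i\ell)\big)\,.
\end{equation}
In the Fourier transform
$$
\int R_n(x)\,e^{-isx}dx=\int_{\Omega_n}dm'\,e^{-is\,\mathrm{tr}\,G}\int\chi(m)\,e^{isG_{12}m_1}\,dm_1\,,
$$
the inner integral vanishes unless $sG_{12}<0$, because $u_1>0$ on the support of $\phi$. Therefore $R_n$ is, almost everywhere, the nontangential boundary value of a function holomorphic in the half-plane $(-1)^n\,\mathrm{Im}\,x<0$. The substitution $x=2\cos w$, familiar from the spectral theory of the Hill operator \cite{MO}, turns this half-plane into the half-strip
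$$
\pi n<\mathrm{Re}\,w<\pi(n+1)\,,\qquad\mathrm{Im}\,w>0\,.
$$
The elliptic orbits form its base, and the hyperbolic orbits form its two sides.

We claim that in the part of this half-strip with $|w|<R$,
$$
R_n(2\cos w)=\int\phi\;\Xi_n(w)\,du\,,\qquad \Xi_n(w)=\sum_{q=0}^n(-1)^{n-q}\,\Psi_q(w)\,.
$$
Suppose that $n=0$, or that the claim is known for $n-1$. By (\ref{Hyp}) and (\ref{Cells}), the two sides have the same boundary values almost everywhere on a segment of the line $\mathrm{Re}\,w=\pi n$. They coincide by the Luzin--Privalov theorem \cite{Koo}: a holomorphic function with zero nontangential limits on a boundary set of positive length is zero. This proves the claim by induction.

Passing to the base of the half-strip, and using continuity in $\alpha$ and eq.~(\ref{Limits}), we arrive at the exact value of the time-sliced integral. \emph{Under the condition (\ref{Mesh}), for $|\alpha+i\ell|<R$ and all $N\ge N_0(R,Q)$,}
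\begin{equation}
\label{Exact}
\begin{gathered}
Z_N(\mathcal E_\alpha)=\Xi_{\lfloor\alpha/\pi\rfloor}(\alpha)\,,\qquad
Z_N(\mathcal H_{n,\ell})=\Psi_n(\pi n+i\ell)\,,\\
Z_N(\mathcal P_n^+)=\Xi_n(\pi n)\,,\qquad
Z_N(\mathcal P_n^-)=\Xi_{n-1}(\pi n)\,,\qquad
Z_N(\mathcal C_n)=\Xi_{n-1}'(\pi n)\,.
\end{gathered}
\end{equation}

We can now remove the lattice. Fix the function $u(t)$, and take any sequence of partitions of the unit circle for which $Nh_j$ stays between two positive constants. Then (\ref{Mesh}) holds with no long link. Put
$$
\tau=\int_0^1\frac{dt}{u}\,,\qquad\Lambda=\int_0^1\frac{\dot u^2}{4u}\,dt\,.
$$
Hankel's expansion reads $A_z^\pm(k)=1\pm i(k^2+\frac14)/2z+O(z^{-2})$, locally uniformly in $k$. Since $\sum_j1/(2z_j)\to\tau/4$, it gives $W_0(k)\to\exp\{i\Lambda+i\tau k^2/4\}$. The contour $\Gamma$ tends to the ray $k=(1+i\kappa)r$. By (\ref{Decay}) and dominated convergence,
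\begin{equation}
\label{F}
\Psi_0(w)\ \longrightarrow\ F(w)=\sqrt{\frac{i}{\pi\tau}}\;\exp\Big\{i\Lambda+\frac{iw^2}{\tau}\Big\}\,.
\end{equation}
The convergence is locally uniform in $w$ and in a constant rescaling of $u$.

The terms with $S\ne\emptyset$ come from paths that wind around the projective line within a single link, at a cost in action of order $N$. They have no ordinary limit. For constant $u$, equal links and $n=\lfloor\alpha/\pi\rfloor$, the same argument gives
$$
Z_N(\mathcal E_\alpha)=\binom Nn\big(ie^{4iuN}\big)^n\,\big[F(\alpha-\pi n)+o(1)\big]\,.
$$
A summation method is therefore necessary for $\alpha>\pi$. We average the overall coupling over a shrinking interval:
\begin{equation}
\label{Lim}
Z(\mathcal O;u)=\mathop{\mathrm{Lim}}_{N\to\infty}Z_N(\mathcal O;u)
\equiv\lim_{N\to\infty}\int\rho(s)\,Z_N\big(\mathcal O;(1+s/\sqrt N)\,u\big)\,ds\,,
\end{equation}
where $\rho\in C_c^\infty(\mathbb R)$ and $\int\rho\,ds=1$.

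To evaluate this limit, replace $u$ by $\lambda u$. By (\ref{W}), the term of $\Psi_n$ labelled by $S$ has the form
$$
\exp\Big\{2i\lambda\sum_{j\in S}z_j\Big\}\,J_S(\lambda)\,.
$$
Split the integral $J_S$ at $r=N^{1/4}$. For real $\lambda$ near $1$, the part with $r>N^{1/4}$ is $O(e^{-c\sqrt N})$ by (\ref{Decay}). In the other part, eq.~(\ref{B3}) gives, for complex $\lambda$ as well,
$$
\prod_jA^{\epsilon_j}_{\lambda z_j}(k)=O(1)\,\exp\Big\{\frac{ik^2}{\lambda}\sum_j\frac{\epsilon_j}{2z_j}\Big\}\,.
$$
Here the sum tends to $\tau/4$ uniformly in $S$, and $\kappa\le\arg k^2\le\pi/2$. The product is thus $O(e^{-cr^2})$ in a fixed complex disc around $\lambda=1$. By Cauchy's inequalities, every $\lambda$-derivative of this part of $J_S$ is bounded near $\lambda=1$, uniformly in $N$, $S$ and $w$.

For $S\ne\emptyset$, the exponential in front of $J_S$ oscillates in the variable $s$ of (\ref{Lim}) with a frequency of at least $c\sqrt N$. Repeated integration by parts shows that the average of the term is smaller than any power of $1/N$. There are at most $N^n$ terms, so $\mathrm{Lim}\,\Psi_n(w)=0$ for $n\ge1$. This holds uniformly in $w$, hence also for the derivatives in $w$. Only $\Psi_0$ survives in (\ref{Exact}).

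This proves the main result. \emph{For every positive $C^1$ coupling $u$ and every orbit, the limit (\ref{Lim}) exists, is independent of $\rho$ and of the partitions, and equals}
\begin{equation}
\label{Result}
\begin{gathered}
Z(\mathcal E_\alpha)=(-1)^{\lfloor\alpha/\pi\rfloor}F(\alpha)\,,\qquad
Z(\mathcal C_n)=(-1)^{n-1}\,\frac{2\pi in}{\tau}\,F(\pi n)\,,\qquad
Z(\mathcal P_n^\pm)=\pm(-1)^nF(\pi n)\,,\\
Z(\mathcal H_{0,\ell})=F(i\ell)\,,\qquad
Z(\mathcal H_{n,\ell})=0\quad(n\ge1)\,,
\end{gathered}
\end{equation}
\emph{with $F$ given by (\ref{F}).}

Let us compare (\ref{Result}) with earlier work. At the Euclidean value of the coupling it becomes
$$
Z(\mathcal C_1)=\frac{2}{\pi g^3}\,e^{\pi/g^2}\,,\qquad
\frac{\alpha}{2|\sin\alpha|}\,Z(\mathcal E_\alpha)=\frac{\alpha}{\sin\alpha}\,\frac{e^{2\alpha^2/\sigma^2}}{\sqrt{2\pi}\,\sigma}\,.
$$
Up to a coupling-independent normalization of the measure on each orbit, these are the results of \cite{BSh,BLW}. The second formula, known there for $\alpha<\pi$, now has a meaning beyond each of its poles. The factor $e^{i\Lambda}$ agrees with the variable-coupling formula of \cite{SW,BLW}. For $\mathcal E_\alpha$, $\mathcal C_n$ and $\mathcal H_{n,\ell}$, eq.~(\ref{Result}) proves the dependence on $u$ predicted by localization \cite{SW,MT,AS,Max}, and it fixes the relative signs.

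The parabolic orbits with $n\ge1$ behave differently. For positive $u$ the action has no critical point on them, and in \cite{Max} (Table 1) their partition functions are stated to vanish. In (\ref{Result}) only the sum $Z(\mathcal P_n^+)+Z(\mathcal P_n^-)$ vanishes. By (\ref{Orbital}), it is this sum that the hyperbolic orbits approach as $\ell\to0$. Each summand receives a contribution from the orbit $\mathcal C_n$ on its boundary. The same happens for one half of the nilpotent cone in $sl(2,\mathbb R)$, where $\int_0^\infty e^{iuX_3}dX_3=i/u$ although the phase has no critical point.

The exact formula (\ref{Exact}) also determines the correlation functions. Let $D(s,t)$ be the solution of the Hill equation in $t$ with $D=0$ and $\partial_tD=1$ at $t=s$. For $T_0=\alpha^2$ it is the inverse of the usual bilocal field,
$$
D(s,t)=\frac{\sin\big(\alpha[\varphi(t)-\varphi(s)]\big)}{\alpha\sqrt{\dot\varphi(s)\dot\varphi(t)}}\,.
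$$
Mark $p\ge2$ points $s_1<\dots<s_p$ on the circle, put $s_{a+p}=s_a+1$, and include these points in every partition. Let $n_a$ be the number of zeros of $D(s_a,\cdot)$ inside the arc $(s_a,s_{a+1})$, and let
$$
b_a=D(s_a,s_{a+1})\,,\qquad\mu_a=-\frac{D(s_{a-1},s_{a+1})}{b_{a-1}b_a}\,.
$$
We work on the set where all $b_a\ne0$, so that $(-1)^{n_a}b_a>0$. Every solution obeys
$$
\frac{\psi(s_{a+1})}{b_a}+\mu_a\,\psi(s_a)+\frac{\psi(s_{a-1})}{b_{a-1}}=0\,.
$$
Hence $b$ and $\mu$ determine all the bilocal fields between marked points, whether their chords cross or not. Let $\Phi(n,b,\mu)$ be any continuous function with compact support in this set, and let $Z_N(\mathcal O;\Phi)$ be the integral (\ref{ZN}) with $\Phi$ inserted.

Let $G^a$ be the transfer matrix from $s_a+0$ to $s_{a+1}-0$, and let $m(s_a)$ be the variable $m_j$ at the node $s_a$. Then $G^a_{12}=b_a$ and
\begin{equation}
\label{mu}
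G^a=L\Big(-\frac{G^a_{22}}{b_a}\Big)\begin{pmatrix}0&b_a\\-1/b_a&0\end{pmatrix}L\Big(-\frac{G^a_{11}}{b_a}\Big)\,,\qquad
\mu_a=m(s_a)-\frac{G^a_{11}}{b_a}-\frac{G^{a-1}_{22}}{b_{a-1}}\,.
\end{equation}
So $M$ is conjugate in $SL(2,\mathbb R)$ to $M_p\cdots M_1$, where
\begin{equation}
\label{Coarse}
M_a=\begin{pmatrix}-b_a\mu_a&b_a\\-1/b_a&0\end{pmatrix},\qquad
M_2M_1=\begin{pmatrix}b_1b_2\mu_1\mu_2-b_2/b_1&\ -b_1b_2\mu_2\\ b_1\mu_1/b_2&\ -b_1/b_2\end{pmatrix}.
\end{equation}
A generic solution has $n_a$ or $n_a+1$ zeros on the $a$-th arc, as dictated by its signs at the ends. Thus the rotation number, and with it the orbit, is a function of $(n,b,\mu)$. The expression for $M_2M_1$ shows that $(b,\mu)\mapsto M_p\cdots M_1$ is a submersion. Therefore (\ref{Measure}) defines a locally finite measure $\delta_{\mathcal O}\,db\,d\mu$, independent of $N$. For $p=2$ and an exceptional orbit, eq.~(\ref{Coarse}) gives
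\begin{equation}
\label{Two}
\delta_{\mathcal C_n}=\frac{2\pi}{|b_1|}\,\delta\big(b_1+(-1)^nb_2\big)\,\delta(\mu_1)\,\delta(\mu_2)\,,\qquad n_1+n_2=n-1\,.
\end{equation}

Now replace the variables $m(s_a)$ by $\mu_a$. By (\ref{mu}) the Jacobian is one, and the arcs decouple:
\begin{equation}
\label{Factor}
Z_N(\mathcal O;\Phi)=\sum_{n_1,\dots,n_p}\int\Phi\,\prod_{a=1}^p\Big[P^{a}_{N,n_a}(b_a)\,e^{iu(s_a)\mu_a}\Big]\,\delta_{\mathcal O}\,db\,d\mu\,,
\end{equation}
$$
P^a_{N,n}(b)=\prod_j\gamma_j\int_{n_a=n}\delta(G^a_{12}-b)\,
\exp\Big\{i\sum_ju_jm_j+\frac ib\big[u(s_a)G^a_{11}+u(s_{a+1})G^a_{22}\big]\Big\}\prod_jdm_j\,.
$$
Only the links and the interior nodes of the arc enter $P^a_{N,n}$. The delta function in it is well defined, because $\partial G^a_{12}/\partial m_j=-D(s_a,t_j)D(t_j,s_{a+1})$ vanishes at no more than $2n$ interior nodes. At fixed values of $u(s_a)$, the factors $P^a_{N,n}$ are distributions in disjoint sets of variables $u_j$, and they depend continuously on those values. Their product in (\ref{Factor}) is thus a tensor product.

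To compute $P^a_{N,n}(b)$, close the arc into a circle by one additional link of length $h_0=|b|$. This is the long link allowed in (\ref{Mesh}), with
$$
z_0=\frac{2\sqrt{u(s_a)u(s_{a+1})}}{|b|}\,.
$$
Apply (\ref{mu}) and (\ref{Two}) to the new circle, with the two ends of the arc as marked points. Its partition function on the orbit $\mathcal C_{n+1}$ turns out to be
$$
\frac{2\pi\gamma_0}{h_0}\,e^{i[u(s_a)+u(s_{a+1})]/h_0}\,P^a_{N,n}(b)\,.
$$
By (\ref{Exact}), the same quantity equals $\Xi_n'(\pi(n+1))$. Separating the long link in (\ref{W}), we find
$$
P^a_{N,n}(b)=\frac1{\pi^2}\sum_{q=0}^n(-1)^{n-q}\int_\Gamma k\,\sinh\big(\pi(n+1-q)k\big)\,
\big[K_{ik}(iz_0)\,W_q(k)+K_{ik}(-iz_0)\,W_{q-1}(k)\big]\,dk\,,
$$
where $W_q$ is now formed from the links of the arc alone, and $W_{-1}=0$.

Insert this into (\ref{Factor}) and expand in the sets $S$ of short links. The estimates that led to (\ref{Result}) hold uniformly on the support of $\Phi$. By (\ref{B2}), they are not affected by the factors $K_{ik}(\pm i\lambda z_0)$. The frequencies $2\sum_{j\in S}z_j$ of different arcs are all nonnegative, so they cannot cancel. The number of terms is polynomial in $N$. Hence the terms with a nonempty $S$ on some arc disappear in the limit (\ref{Lim}). The terms containing only $W_0$ converge by dominated convergence.

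We have obtained the second result. \emph{On every orbit and for every $\Phi$ as above,}
\begin{equation}
\label{Result2}
\mathop{\mathrm{Lim}}_{N\to\infty}Z_N(\mathcal O;\Phi)
=\sum_{n_1,\dots,n_p}\int\Phi(n,b,\mu)\,\prod_{a=1}^p\Big[P^a_{n_a}(b_a)\,e^{iu(s_a)\mu_a}\Big]\,\delta_{\mathcal O}\,db\,d\mu\,,
\end{equation}
\begin{equation}
\label{Prop}
P^a_n(b)=\frac{(-1)^n}{\pi^2}\,e^{i\Lambda_a}\int_0^{e^{i\pi/4}\infty}k\,e^{i\tau_ak^2/4}\,
\Big[\sinh\big(\pi(n+1)k\big)K_{ik}(iz_0)-\sinh(\pi nk)\,K_{ik}(-iz_0)\Big]\,dk\,.
\end{equation}
Here $\tau_a$ and $\Lambda_a$ are the integrals $\tau$ and $\Lambda$ taken over the $a$-th arc. We have turned the limiting ray to $\arg k=\pi/4$, which (\ref{B2}) permits. The orbit enters only through the finite-dimensional delta function $\delta_{\mathcal O}$. In particular, eq.~(\ref{Two}) shows that the unnormalized density of $b=D(s_1,s_2)\ne0$ on $\mathcal C_n$ is
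$$
\frac{2\pi}{|b|}\sum_{\substack{n_1+n_2=n-1\\ (-1)^{n_1}b>0}}P^1_{n_1}(b)\,P^2_{n_2}\big((-1)^{n-1}b\big)\,.
$$

On the orbit $\mathcal C_1$ only $P_0$ occurs. It is the real-time form of the Liouville wave function that underlies the known Schwarzian correlators \cite{BAK,MTV,KS,Yang,Los}. The propagators $P_n$ with $n\ge1$ describe arcs inside which the bilocal field has $n$ poles, and to our knowledge they have not been obtained before. The derivation uses the positivity of $u$, both for the contour $\Gamma$ and for the absence of cancellations between frequencies. It does not cover the couplings with zeros considered in \cite{Max}.

\end{document}
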